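\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[P\'olya's shires on translation surfaces]
{A short proof of the shire theorem on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B\o gvad, Shapiro, Tahar and Warakkagun extended P\'olya's shire theorem to the operator $T_\omega:f\mapsto df/\omega$ on a compact Riemann surface: the zeros of $T_\omega^nf$ equidistribute for an explicit measure carried by a Voronoi diagram and by the poles of $\omega$. We give a short self-contained proof. After finitely many preliminary differentiations, a single use of Cauchy's inequality controls $T_\omega^nf$ in the Voronoi cells. Weak compactness of measures on the closed surface then determines the limit, with no estimate of $T_\omega^nf$ near the diagram or near the poles of $\omega$.
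\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Short historical account}

In 1922, G.~P\'olya \cite{Pol} showed that the zeros of the successive derivatives of a meromorphic function in the plane cluster exactly at the points having more than one nearest pole. J.~K.~Shaw and C.~L.~Prather \cite{SP} allowed certain algebraic singularities. The limit of the root-counting measures was found by R.~B\o gvad and Ch.~H\"agg \cite{BH} for rational functions. Other planar functions and operators are treated in \cite{Ha,HS,NHKU}.

In \cite{BSTW}, R.~B\o gvad, B.~Shapiro, G.~Tahar and S.~Warakkagun determined both the limit set and the limit measure on an arbitrary compact Riemann surface with a meromorphic $1$-form. Their proof, the only one we know in this generality, has two substantial analytic parts. In the Voronoi cells, it needs a uniform version of Orlov's coefficient asymptotics, obtained from moving contours and Watson's lemma. Near the edges, it needs an $L^1$ estimate, obtained from the Cartan--Boutroux minimum modulus theorem and a covering argument. The proof below dispenses with both.

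\subsection{Our set-up}

We follow the definitions of \cite{BSTW}. Let $X$ be a compact connected Riemann surface, $\omega\not\equiv0$ a meromorphic $1$-form and $f$ a meromorphic function on $X$. Put
$$T_\omega f=\frac{df}{\omega},\qquad f_n=T_\omega^nf .$$
Let $\PP$ be the set of poles of $\omega$, let $d_p\ge1$ be the order of $p\in\PP$, and set $X^*=X\setminus\PP$. For $z\in X^*$, let $\phi_z$ be the local primitive of $\omega$ vanishing at $z$, and let $m_z=1+\operatorname{ord}_z\omega$ be its order of vanishing.

\begin{definition}
The \emph{limit set} $\LL(T_\omega,f)$ consists of the points of $X$ all of whose neighbourhoods contain zeros of infinitely many $f_n$. The \emph{root-counting measure} of $f_n$ is $Z_n/Z_n(X)$, where $Z_n$ is the divisor of zeros of $f_n$, viewed as a measure.
\end{definition}

\begin{definition}
The \emph{principal polar locus} $S=\mathcal{PPL}(\omega,f)$ is the set of $z\in X^*$ near which $f$ cannot be written as
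$$f=g_z\circ\phi_z\qquad\text{with $g_z$ holomorphic near $0\in\bC$.}$$
Each of its points is a pole of $f$ or a zero of $\omega$, so $S$ is finite.
\end{definition}

\begin{definition}
For $z\in X^*\setminus S$, the germ $g_z$ is the \emph{Voronoi function} of $z$. Its radius of convergence is denoted by $\rho(z)$. By its \emph{singular points} we mean the points of the circle $|w|=\rho(z)$ to which it does not extend holomorphically. Their number is the \emph{Voronoi index} $\nu_z$. For $z\in S$, put $\rho(z)=0$ and $\nu_z=1$. The \emph{Voronoi diagram} $\VV$ is the closure in $X$ of
$$\VV^*=\{z\in X^*:\nu_z\ge2\}.$$
\end{definition}

Suppose that $g_z$ has exactly two singular points $b_1,b_2$. We shall see that, near $z$, the diagram is the preimage under $\phi_z$ of the perpendicular bisector of $[b_1,b_2]$.

\begin{definition}
The \emph{Cauchy measure} $\mu=\mu_{\omega,f}$ is carried by the points of index $2$. Near such a point $z$, it is given along $\VV$ by $\frac1\pi|d\arg(\phi_z-b_1)|$. Thus the mass of a short segment is the angle it subtends at $b_1$, divided by $\pi$.
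\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{BSTW}}]\label{thm:main}
Assume that $S\neq\emptyset$, and put $A=\sum_{p\in S}m_p$.

\smallskip\noindent
{\rm(i)} The limit set $\LL(T_\omega,f)$ consists of the diagram $\VV$, the multiple poles of $\omega$, and the simple poles of $\omega$ at which $f$ is holomorphic.

\smallskip\noindent
{\rm(ii)} The root-counting measures of $f_n$ converge weakly on $X$ to
$$\frac1A\Big(\mu+\sum_{p\in\PP}(d_p-1)\delta_p\Big).$$
\end{theorem}

\begin{remark}\label{rem:closure}
We prove in addition that every simple pole of $\omega$ lies on $\VV$, so that (i) takes the form
$$\LL(T_\omega,f)=\VV^*\cup\PP .$$
In \cite{BSTW} the diagram is defined by the condition $\nu_z\ge2$, and no index is assigned to the poles of $\omega$. The next example shows that the closure has to be understood for (i) to hold.
\end{remark}

\subsection{A concrete example}

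On $\mathbb{CP}^1$, take $\omega=dz/z$ and $f=1/(z(1-z))$. Then $S=\{1\}$, and $g_z(w)=f(ze^w)$ has its poles at $-\log z+2\pi i\mathbb Z$. Hence $\VV^*=(-\infty,0)$, and $\mu=ds/(s^2+\pi^2)$ in the parameter $z=-e^s$. A limit set is always closed, so here it contains $0$. This point is a simple pole of $\omega$ and a pole of $f$, and it belongs to $\VV\setminus\VV^*$.

\subsection{Organisation of the paper}

No result of \cite{BSTW} is used in the proof.

\begin{itemize}
\item Section~\ref{sec:primer} recalls the flat metric and the Green function of $X$.

\item Section~\ref{sec:voronoi} describes the Voronoi functions by lifting paths and slitting disks, as in \cite[\S3]{BSTW}. It also reduces the theorem to the case where all their singularities are stronger than a simple pole.

\item Section~\ref{sec:zerofree} treats the cells by subtracting a principal part. This is the classical device of Darboux (see \cite[Chapter VI]{FS}) and P\'olya; compare \cite[Lemma 4.1]{BH} and \cite{SP}. Our remainder is still branched, but after the reduction it is enough that it be bounded.

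\item Section~\ref{sec:edges} finds the limit measure from the potential $-\log\rho$, which already appears in \cite{BH,BSTW}. In the plane, compactness of subharmonic functions replaces integral estimates in \cite{NHKU}; see also \cite{So} for a related use of normal families. We use weak compactness of divisors on the closed surface, which also accounts for any mass that drifts into $\PP$. Potentials on closed surfaces serve a similar purpose in Hermite--Pad\'e approximation \cite{Ko}. The M\"obius description of the edge measure comes from \cite[\S3]{BH}.
\end{itemize}

\section{Primer on translation surfaces and potentials}\label{sec:primer}

\subsection{Flat metric}\label{sub:flat}

At each $p\in X^*$ we fix a local coordinate $t$ with $\phi_p=t^{m_p}$. Lengths and distances on $X^*$ are measured with $|\omega|$. We assume throughout that $S\ne\emptyset$.

In a coordinate $t$ centred at $p\in\PP$ we have $|\omega|\asymp|t|^{-d_p}|dt|$. Therefore, as $t\to0$,
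\begin{equation}\label{eq:ends}
\dist(t,S)\asymp
\begin{cases}
|t|^{1-d_p}&\text{if }d_p\ge2,\\
\log(1/|t|)&\text{if }d_p=1.
\end{cases}
\end{equation}
A radial path gives the upper bound, and $|dt|\ge\big|d|t|\big|$ gives the lower one. In particular, bounded subsets of $X^*$ are relatively compact, and $X^*$ is complete.

The \emph{development} of a path $\gamma$ in $X^*$ is the plane path $s\mapsto\int_{\gamma|_{[0,s]}}\omega$. Given $z\in X^*$ and $b\in\bC$, some path from $z$ has development $s\mapsto sb$, $0\le s\le1$, and hence length $|b|$. Indeed, a partial lift defined on $[0,s_0]$ can be prolonged by extracting an $m$-th root in the coordinate $t$ at its endpoint. One defined on $[0,s_0)$ extends to $s_0$ by completeness. So a maximal lift is defined on $[0,1]$.

\subsection{Green function}

Write $dd^cu=\frac1{2\pi}\Delta u\,dx\,dy$ in the sense of distributions. This does not depend on the holomorphic coordinate, and $dd^c\log|h|$ is the divisor of $h$ for any meromorphic function $h\not\equiv0$.

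We use the classical existence of a Green function, see \cite[Chapter II]{La}. For a smooth positive area form $\sigma$ of mass $1$ on $X$, there is a function $G$ on $X\times X$, continuous off the diagonal, such that:
\begin{itemize}
\item in each chart $t$, the difference $G(z,y)-\log|t(z)-t(y)|$ extends continuously to the diagonal;
\item $dd^cG(\cdot,y)=\delta_y-\sigma$ for every $y\in X$.
\end{itemize}

Let $\lambda$ be a finite signed measure with $\lambda(X)=0$. By Fubini's theorem, its potential $G\lambda(z)=\int G(z,y)\,d\lambda(y)$ is integrable, and $dd^cG\lambda=\lambda$. In a coordinate $t$ centred at any $p\in X$, we have
\begin{equation}\label{eq:atom}
\lambda(\{p\})=\lim_{r\to0}\frac1{2\pi\log r}\int_0^{2\pi}G\lambda(re^{i\theta})\,d\theta .
\end{equation}
To see this, recall that
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}\log|re^{i\theta}-\zeta|\,d\theta=\log\max(r,|\zeta|).
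\end{equation}
So the mean of $G(\cdot,y)$ over $|t|=r$, divided by $\log r$, is uniformly bounded for small $r$. It tends to $1$ if $y=p$ and to $0$ otherwise. Dominated convergence gives \eqref{eq:atom}.

\section{Principal polar locus and Voronoi functions}\label{sec:voronoi}

\subsection{Growth of poles and a reduction}

For $z\in X^*\setminus S$ we have $f_n=g_z^{(n)}\circ\phi_z$. Thus every $f_n$ is holomorphic at $z$, and
\begin{equation}\label{eq:taylor}
g_z(w)=\sum_{n\ge0}\frac{f_n(z)}{n!}\,w^n .
\end{equation}

At $p\in X^*$, write $m=m_p$ and expand $f=F_p(t)$ as a Laurent series, with principal part $Q_p(t)$. Then $p\in S$ exactly when some exponent outside $\{0,m,2m,\dots\}$ occurs in $F_p$. In that case let $k_p$ be the least such exponent. Since
$$T_\omega t^k=\tfrac km\,t^{k-m},$$
the monomials with $k\in\{0,m,2m,\dots\}$ never produce a pole, and the others are never annihilated. For large $n$, therefore, $f_n$ has a pole of order $nm_p-k_p$ at $p$.

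At a point of $\PP$, the operator $T_\omega$ neither creates a pole nor raises its order. Hence the divisor of poles $\Pi_n$ of $f_n$ satisfies
\begin{equation}\label{eq:poles}
\frac{\Pi_n}n\longrightarrow\sum_{p\in S}m_p\delta_p,
\qquad
\frac{Z_n(X)}n=\frac{\Pi_n(X)}n\longrightarrow A .
\end{equation}

Now replace $f$ by $f_N$, with $N$ large. This preserves $S$ and replaces $g_z$ by $g_z^{(N)}$, which has the same radius of convergence and the same singular points. So $\rho$, $\VV$, $\mu$ and the assertions of Theorem~\ref{thm:main} are unchanged. From now on we may assume that
\begin{equation}\label{eq:reduction}
\text{$f$ has a pole of order greater than $m_p$ at every $p\in S$.}
\end{equation}

\subsection{Voronoi functions}

\begin{lemma}\label{lem:singular}
Let $z\in X^*\setminus S$. Then $\rho(z)=\dist(z,S)$ and $1\le\nu_z<\infty$. For each singular point $b$ of $g_z$, there are $p\in S$ and a branch of the root such that
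\begin{equation}\label{eq:puiseux}
g_z(w)=F_p\big((w-b)^{1/m_p}\big)
\end{equation}
for all $w$ near $b$ in the disk of convergence.
\end{lemma}

\begin{proof}
Let $D$ be the open disk of convergence. If a path from $z$ has its development in $D$, then the identity $f=g_z\circ\phi_z$ continues analytically along it, so the path avoids $S$. This applies to all paths shorter than $\rho(z)$. Hence $\rho(z)\le\dist(z,S)<\infty$.

Take any $b\in\partial D$ and a path $\gamma$ from $z$ with development $s\mapsto sb$. Put $p=\gamma(1)$. Near $p$, the continuation of $\phi_z$ along $\gamma$ is $b+t^{m_p}$. Thus $F_p(t)=g_z(b+t^{m_p})$ near $\gamma(s)$, for $s<1$ close to $1$. By the identity theorem, \eqref{eq:puiseux} holds on the intersection of $D$ with a small disk about $b$.

If $p\notin S$, the right-hand side is $g_p(w-b)$, and $b$ is not singular. If $p\in S$, it tends to infinity at $b$ and extends holomorphically to all other points of $\partial D$ near $b$. So the singular points form a closed discrete subset of $\partial D$, and are finite in number. There is at least one, as on any circle of convergence. The corresponding path has length $\rho(z)$ and ends in $S$, whence $\dist(z,S)\le\rho(z)$.
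\end{proof}

\subsection{Voronoi diagrams}

\begin{lemma}\label{lem:local}
Let $z\in X^*$ and $\nu=\nu_z$. Let $b_1,\dots,b_\nu$ be the singular points of $g_z$ if $z\notin S$, and put $b_1=0$ if $z\in S$. Every sufficiently small neighbourhood $U$ of $z$ has the following properties.

\smallskip\noindent
{\rm(a)} For $y\in U$ we have $\rho(y)=\min_j|\phi_z(y)-b_j|$. If $y\notin S$, the singular points of $g_y$ are the points $b_j-\phi_z(y)$ for which the minimum is attained.

\smallskip\noindent
{\rm(b)} If $\nu=1$, there are $p\in S$ and $M>0$ such that, for every $y\in U\setminus S$ and $x=\phi_z(y)-b_1$, some branch of the root satisfies
$$\big|g_y(w)-Q_p\big((x+w)^{1/m_p}\big)\big|\le M\qquad\text{for }|w|<|x|=\rho(y).$$
\end{lemma}

\begin{proof}
Suppose first that $z\in S$, and take $p=z$. For $y\ne z$ close to $z$, we have $g_y(w)=F_p((x+w)^{1/m_p})$ on $|w|<|x|$. The only singular point is $-x$, and $F_p-Q_p$ is bounded near $0$. This gives (a) and (b).

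Now let $z\notin S$. By Lemma~\ref{lem:singular} and compactness of the circle, for small $\epsilon>0$ the function $g_z$ continues along rays from the origin to the star-shaped domain
$$\Omega=\{|w|<\rho(z)+2\epsilon\}\setminus\bigcup_j\,[1,\infty)\,b_j ,$$
and \eqref{eq:puiseux} remains valid in $\Omega$ near each slit. Take $U$ so small that $\xi=\phi_z(y)$ satisfies $|\xi|<\min(\epsilon/2,\rho(z))$ and $g_y(w)=g_z(\xi+w)$ for all $y\in U$.

Consider the closed disk with centre $\xi$ and radius $\min_j|\xi-b_j|$. It lies in $\{|w|\le\rho(z)+\epsilon\}$. Since $|\xi|<|b_j|$, the point $b_j$ is the unique point of its slit nearest to $\xi$. So the disk is contained in $\Omega$, except for those $b_j$ which attain the minimum. At these points $g_z$ tends to infinity. This proves (a).

If $\nu=1$, the root $(w-b_1)^{1/m_p}$ in \eqref{eq:puiseux} extends to $\bC\setminus[1,\infty)b_1$. The function $g_z(w)-Q_p((w-b_1)^{1/m_p})$ is holomorphic in $\Omega$, and near the slit it equals $(F_p-Q_p)((w-b_1)^{1/m_p})$. It is therefore bounded on $\Omega\cap\{|w|\le\rho(z)+\epsilon\}$, which proves (b).
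\end{proof}

By (a), the set $\VV^*\cap U$ is the preimage under $\phi_z$ of the planar Voronoi diagram of $b_1,\dots,b_\nu$. When $\nu\ge2$, these points lie on a circle about $0$. Their diagram then consists of $\nu$ rays from $0$, and each non-zero point of a ray has exactly two nearest $b_j$. It follows that $\VV^*$ is closed in $X^*$ and has zero area. Its \emph{vertices}, the points of index at least $3$, form a discrete set and are limits of points of index $2$. In particular, $\mu$ has support $\VV$ and has no atoms.

\section{Zero-free regions}\label{sec:zerofree}

\begin{proposition}\label{prop:cells}
Every $z\in X^*\setminus\VV$ has a neighbourhood in which $f_n$ has no zeros for all large $n$. If moreover $z\notin S$, then
$$\frac1n\log\Big|\frac{f_n(z)}{n!}\Big|\longrightarrow-\log\rho(z).$$
\end{proposition}

\begin{proof}
Take $U$, $p$, $M$ and $x$ as in Lemma~\ref{lem:local}(b). Write $m=m_p$ and $Q_p(t)=\sum_{k=1}^Kq_kt^{-k}$ with $q_K\ne0$. By \eqref{eq:reduction}, we have $\beta:=K/m>1$.

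For $\alpha>0$, the coefficient of $w^n$ in $(x+w)^{-\alpha}$ is $(-x)^{-n}x^{-\alpha}B_n(\alpha)$, where
$$B_n(\alpha)=\frac{\alpha(\alpha+1)\cdots(\alpha+n-1)}{n!}\sim\frac{n^{\alpha-1}}{\Gamma(\alpha)} .$$
By \eqref{eq:taylor} and Cauchy's inequality on the disk $|w|<|x|$,
$$\Big|(-x)^n\frac{f_n(y)}{n!}-\sum_{k=1}^Kq_k\,x^{-k/m}B_n(k/m)\Big|\le M\qquad(y\in U\setminus S).$$
Multiply this by $|x|^\beta/B_n(\beta)$. The quantity $|x|=\rho(y)$ is bounded on $U$, and $B_n(k/m)/B_n(\beta)\to0$ for $k<K$. Also $M/B_n(\beta)\to0$, because $\beta>1$. Hence
$$\frac{\rho(y)^{n+\beta}}{B_n(\beta)}\,\Big|\frac{f_n(y)}{n!}\Big|\longrightarrow|q_K|\neq0\qquad\text{uniformly on }U\setminus S .$$
Both claims follow, since the points of $S$ are poles of $f_n$ and $\log B_n(\beta)=O(\log n)$.
\end{proof}

\section{Edges and poles in the limit set}\label{sec:edges}

Put $u=-\log\rho$ and $Y=X^*\setminus(\VV\cup S)$. The complement of $Y$ in $X$ has zero area.

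\subsection{Convergence of the divisors}

\begin{proposition}\label{prop:limit}
The signed measures $\lambda_n=(Z_n-\Pi_n)/n$ converge weakly on $X$ to $\lambda=dd^cu$. Moreover, $u-G\lambda$ is constant on $Y$.
\end{proposition}

\begin{proof}
The $\lambda_n$ have total mass zero, and their total variations are bounded by \eqref{eq:poles}. By weak compactness, it suffices to identify the limit $\lambda$ of an arbitrary convergent subsequence. Harmonic functions on $X$ are constant, so
$$\frac1n\log\Big|\frac{f_n}{n!}\Big|=G\lambda_n+c_n$$
for some constants $c_n$.

Fix $z\in Y$. By Proposition~\ref{prop:cells}, a fixed neighbourhood of $z$ misses the support of $\lambda_n$ for all large $n$. Since $G(z,\cdot)$ is continuous away from $z$, we get $G\lambda_n(z)\to G\lambda(z)$ along the subsequence. By the same proposition, the left-hand side tends to $u(z)$. So $c_n$ has a finite limit $c$ along the subsequence, and $u=G\lambda+c$ on $Y$. As this holds almost everywhere on $X$, the function $u$ is integrable and $\lambda=dd^cu$.
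\end{proof}

\subsection{The Laplacian of the limit potential}

\begin{lemma}\label{lem:laplacian}
We have $\displaystyle\lambda=\mu+\sum_{p\in\PP}(d_p-1)\delta_p-\sum_{p\in S}m_p\delta_p$.
\end{lemma}

\begin{proof}
Let $E$ be the countable set formed by $S$, the vertices, and the zeros and poles of $\omega$. Near $z\notin E$, we use the coordinate $w=\phi_z$ and Lemma~\ref{lem:local}(a). If $\nu_z=1$, then $u=-\log|w-b_1|$ is harmonic. If $\nu_z=2$, then
$$u=-\log|w-b_1|+\log\max(1,|\zeta|),\qquad\zeta=\frac{w-b_1}{w-b_2}.$$
By \eqref{eq:mean}, $dd^cu$ is then $\frac1{2\pi}|d\arg\zeta|$ on the curve $|\zeta|=1$, which is the bisector of $[b_1,b_2]$. Along the bisector, $d\arg(w-b_2)=-d\arg(w-b_1)$, so this measure is $\frac1\pi|d\arg(w-b_1)|$. Thus $\lambda=\mu$ on $X\setminus E$.

It remains to find $\lambda(\{p\})$ for $p\in E$. In a coordinate $t$ centred at $p$,
$$\lim_{t\to0}\frac{u(t)}{\log|t|}=
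\begin{cases}
-m_p&\text{if $p\in S$, since $\rho=|\phi_p|$ near $p$,}\\
d_p-1&\text{if $p\in\PP$, by \eqref{eq:ends} and Lemma~\ref{lem:singular},}\\
0&\text{otherwise, since $u$ is bounded near $p$.}
\end{cases}$$
For almost every small $r$, the equality $G\lambda=u-c$ holds almost everywhere on the circle $|t|=r$. By \eqref{eq:atom}, the displayed limit is therefore $\lambda(\{p\})$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:closure}]
Proposition~\ref{prop:limit}, Lemma~\ref{lem:laplacian} and \eqref{eq:poles} give
$$\frac{Z_n}n=\lambda_n+\frac{\Pi_n}n\longrightarrow\mu+\sum_{p\in\PP}(d_p-1)\delta_p,\qquad\frac{Z_n(X)}n\longrightarrow A .$$
This proves (ii).

An open set which meets the support of the limit measure contains a zero of $f_n$ for all large $n$. Together with Proposition~\ref{prop:cells}, this yields
$$\VV\cup\{p\in\PP:d_p\ge2\}\ \subset\ \LL(T_\omega,f)\ \subset\ \VV^*\cup\PP .$$
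Suppose that a simple pole $p$ of $\omega$ does not lie on $\VV$. Then $\lambda$ vanishes near $p$ by Lemma~\ref{lem:laplacian}, so $u=G\lambda+c$ is bounded in a punctured neighbourhood of $p$. This contradicts \eqref{eq:ends}. Hence all simple poles lie on $\VV$, both inclusions are equalities, and (i) follows.
\end{proof}

\begin{remark}
The proof shows that every neighbourhood of a point of $\LL(T_\omega,f)$ contains a zero of $f_n$ for \emph{all} large $n$. Hence the zero sets converge to $\VV^*\cup\PP$ in the Hausdorff topology on compact subsets of $X$.
\end{remark}

\begin{thebibliography}{NHKU}

\bibitem[BH]{BH} R.~B\o gvad and Ch.~H\"agg, \emph{A refinement for rational functions of P\'olya's method to construct Voronoi diagrams}, J. Math. Anal. Appl. \textbf{452} (2017); arXiv:1610.00921.

\bibitem[BSTW]{BSTW} R.~B\o gvad, B.~Shapiro, G.~Tahar and S.~Warakkagun, \emph{The translation geometry of P\'olya's shires}, arXiv:2503.07895.

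\bibitem[FS]{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem[Ha]{Ha} Ch.~H\"agg, \emph{The asymptotic zero-counting measure of iterated derivatives of a class of meromorphic functions}, Ark. Mat. \textbf{57} (2019); arXiv:1710.01679.

\bibitem[HS]{HS} Ch.~H\"agg and B.~Shapiro, \emph{Zero asymptotics for successive derivatives of hyperexponential functions with finite essential singularities}, arXiv:2604.09333.

\bibitem[Ko]{Ko} A.~Komlov, \emph{Polynomial Hermite--Pad\'e $m$-system for meromorphic functions on a compact Riemann surface}, arXiv:2104.08327.

\bibitem[La]{La} S.~Lang, \emph{Introduction to Arakelov Theory}, Springer, 1988.

\bibitem[NHKU]{NHKU} B.~Nyandwi, Ch.~H\"agg, C.~Kurujyibwami and L.~F.~Ruganzu Uwimbabazi, \emph{Voronoi limit measures for iterates of constant-coefficient differential operators on rational functions with simple poles}, arXiv:2604.05189.

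\bibitem[Pol]{Pol} G.~P\'olya, \emph{\"Uber die Nullstellen sukzessiver Derivierten}, Math. Z. \textbf{12} (1922), 36--60.

\bibitem[SP]{SP} J.~K.~Shaw and C.~L.~Prather, \emph{A P\'olya ``shire'' theorem for functions with algebraic singularities}, Internat. J. Math. Math. Sci. \textbf{5} (1982), 691--706.

\bibitem[So]{So} A.~D.~Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. \textbf{13} (2004); arXiv:cond-mat/0012369.

\end{thebibliography}

\end{document}
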